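\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}
{\theoremstyle{break}\theorembodyfont{\rmfamily}\newtheorem{algorithm}[lemma]{Algorithm}}

\def\qed{\hfill $\Box$\vspace{2ex}}

\begin{document}

\title{Algorithms for $K_{3,2,\ldots,2}$-free Berge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maffray, Trotignon and Vu\v{s}kovi\'c found a maximum weight clique of
a square-theta-free Berge graph combinatorially in time $O(n^7)$.  We
lower this bound to $O(n^5)$.  We also give a combinatorial polynomial
time algorithm for the larger class of $K_{2,3}$-free Berge graphs, and
more generally for the graphs with no odd antihole and no induced copy
of a fixed complete multipartite graph $K_{3,2,\ldots,2}$.  Both
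algorithms cover the cliques by polynomially many co-bipartite
subgraphs.  We prove that $F$-free Berge graphs have such covers if and
only if $F$ is an induced subgraph of some $K_{3,2,\ldots,2}$.  For
arbitrary Berge graphs, we reduce the maximum weight clique problem in
strongly polynomial time to the unweighted clique and coloring problems.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ and $m$ stand for the numbers of
nodes and edges.  Containment always refers to induced subgraphs, and a
graph is \emph{$F$-free} when it contains no copy of $F$.  A \emph{hole}
is an induced cycle on four or more nodes.  It is a \emph{square} if it
has four nodes, and \emph{long} otherwise.  An \emph{antihole} is the
complement of a hole.  The \emph{Berge} graphs are those with no odd hole
and no odd antihole.  By the Strong Perfect Graph Theorem~\cite{crst}
they are exactly the \emph{perfect} graphs, in which every induced
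subgraph has chromatic number equal to its clique number.

Gr\"otschel, Lov\'asz and Schrijver~\cite{gls} used the ellipsoid method
to find a maximum weight clique of a perfect graph in polynomial time,
and combinatorial algorithms have been sought ever since.  Ahmadi,
Kothari and Tang~\cite{akt} recently found a maximum clique and a minimum
coloring of an unweighted perfect graph by counting weighted walks.  Their
algorithm implements a multiplicative weights method for a semidefinite
program, and they leave it to the community to decide whether it should
be called combinatorial.

\medskip

{\it Square-thetas:} A \emph{theta}, or $3PC(\cdot,\cdot)$, consists of
three paths with common ends, any two of which induce a hole.  It is a
\emph{square-theta} if two of the paths have length~2.  Maffray, Trotignon
and Vu\v{s}kovi\'c~\cite{mtv} reduced the maximum weight clique problem
in square-theta-free Berge graphs to $O(n^4)$ maximum flow computations,
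for a total time of $O(n^7)$.  Aboulker, Charbit, Trotignon and
Vu\v{s}kovi\'c~\cite{actv} sped up the first stage of this algorithm, and
noted that the overall bound was unchanged.  We know of no later
improvement.  We show that $m$ flow computations suffice, which gives
time $O(n^5)$ (Algorithm~\ref{alg:theta}).

\medskip

{\it Complete multipartite graphs:} Let $F_k=K_{3,2,\ldots,2}$ be the
complete multipartite graph with one part of size~3 and $k$ parts of
size~2.  The graph $F_1=K_{2,3}$ is the smallest square-theta.  So the
$F_1$-free Berge graphs already form a strictly larger class than the
one in~\cite{mtv}, and the classes grow with~$k$.

A graph is \emph{co-bipartite} if its nodes can be split into two
cliques.  A \emph{co-bipartite cover} of $G$ is a family of node sets,
each inducing a co-bipartite graph, such that every clique of $G$ lies
in some member.  Our main theorem (Theorem~\ref{thm:main}) constructs,
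for each fixed $k$, a co-bipartite cover of polynomial size for every
$F_k$-free graph with no odd antihole.  A maximum weight clique is then
found with flows alone.  Odd holes of length at least~7 are allowed here,
so these graphs need not be perfect, and neither~\cite{gls}
nor~\cite{akt} applies to them.

The range of this theorem is best possible.  In
Theorem~\ref{thm:tri} we determine, for every graph $F$, whether the
$F$-free Berge graphs need covers of polynomial, quasi-polynomial or
exponential size.  The polynomial case occurs exactly when $F$ is
contained in some~$F_k$.

\medskip

{\it Earlier covers:} Farber~\cite{farber} proved that square-free graphs
have $O(n^2)$ maximal cliques, and Alekseev~\cite{alekseev} obtained a
polynomial bound for $K_{2,\ldots,2}$-free graphs.  In a claw-free Berge
graph the closed neighborhoods form a co-bipartite cover~\cite{hn}.
Lozin and Mosca~\cite{lm} and Brandst\"adt and Mosca~\cite{bm} adapted
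Farber's node-by-node argument so as to cover all stable sets by claw-free
subgraphs, and our construction follows the same scheme.  Galby, de Lima,
Munaro and Nikabadi~\cite{glmn} showed that if a graph contains no disjoint
union of $t$ copies of a fixed graph $H$ without isolated nodes, then its
stable sets are covered by $n^{O(\log n)}$ $H$-free induced subgraphs.
Applied to the complement, with $H$ a triangle, this gives covers of size
$n^{O(\log n)}$ for our classes.  Theorem~\ref{thm:tri} shows that their
exponent cannot be lowered to $(\log n)^{1-\varepsilon}$ for any fixed
$\varepsilon>0$, even for two triangles and perfect graphs.

\medskip

{\it All Berge graphs:} Since covers cannot reach all Berge graphs, we
treat the general case differently.  We reduce real weights to $n+1$
unweighted problems (Theorem~\ref{thm:all}).  Together with~\cite{akt},
this finds a maximum weight clique of any Berge graph in strongly
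polynomial time, with no use of the ellipsoid method.  The resulting
algorithm uses Gaussian elimination, and is combinatorial only to the
extent that the subroutine of~\cite{akt} is.  We do not obtain an
algorithm of the classical kind for all Berge graphs.

\medskip

We write $N(x)$ for the set of neighbors of $x$, $N[x]$ for
$N(x)\cup\{x\}$, and $G[X]$ for the subgraph induced by $X$.  The empty
set counts as a clique and as a stable set.

\section{Finding a maximum weight clique in a $K_{3,2,\ldots,2}$-free
Berge graph}

Every node of the input graph carries a real weight.  In a co-bipartite
graph, a maximum weight clique is a maximum weight stable set of the
bipartite complement, and one maximum flow computation finds it in time
$O(n^3)$; see~\cite{hn}.  So it is enough to build a small co-bipartite
cover.  Define
\[
e_0=0,\qquad e_k=2e_{k-1}+2k+3\quad(k\ge1).
\]
Thus $e_k=7\cdot2^k-2k-7$, and in particular $e_1=5$.

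\begin{theorem}\label{thm:main}
Fix $k\ge0$.  Every $F_k$-free graph on $n\ge1$ nodes with no odd antihole
has a co-bipartite cover with at most $n^{e_k}$ members.  Such a cover can
be computed in time $O(n^{e_k+3})$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.  We first derive the
algorithm.

\begin{algorithm}\label{alg:main}
\begin{description}
\item[\sc Input:] A weighted $F_k$-free graph $G$ with no odd antihole.
\item[\sc Output:] A maximum weight clique of $G$.
\item[\sc Method:] Compute the cover of Theorem~\ref{thm:main}.  Find a
maximum weight clique in each member by a flow computation, and return
the heaviest one.
\item[\sc Complexity:] $O(n^{e_k+3})$, which is $O(n^8)$ for
$K_{2,3}$-free graphs.
\end{description}
\end{algorithm}
{\it Proof.} Some member contains an optimal clique.  There are at most
$n^{e_k}$ members, and each costs time $O(n^3)$.  \qed

For square-theta-free Berge graphs there is a much smaller cover.  Let
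$\mathcal F$ be a set of graphs in which every node has a non-neighbor.
Say that $G$ is \emph{locally $\mathcal F$-decomposable} if, for every node
$x$ and every component $C$ of $G\setminus N[x]$, each copy of a member of
$\mathcal F$ in $N(x)$ has a node with no neighbor in $C$.  We use two
known results.  The second concerns LexBFS, the linear time graph search
of Rose, Tarjan and Lueker~\cite{rtl}.

\begin{theorem}[{\cite[Theorem 2.1]{mtv}}]\label{thm:mtv}
Square-theta-free Berge graphs are locally $\mathcal F$-decomposable when
$\mathcal F$ is the set of long holes.
\end{theorem}

\begin{theorem}[\cite{actv}]\label{thm:lex}
In any LexBFS ordering of a locally $\mathcal F$-decomposable graph, the
earlier neighbors of each node induce a graph that contains no member of
$\mathcal F$.
\end{theorem}

The next lemma is essentially \cite[Lemma 2.5(2)]{mtv}, where it serves
to bound the size of a decomposition tree.  We use it instead to apply
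Theorem~\ref{thm:lex} a second time.  Note that $F_0$ is the edgeless graph
on three nodes.

\begin{lemma}\label{lem:triple}
A graph with no long hole and no $K_{2,3}$ is locally
$\{F_0\}$-decomposable.
\end{lemma}
{\it Proof.} Suppose that $A\subseteq N(x)$ is a stable set of size~3 whose
nodes all have neighbors in a component $C$ of $G\setminus N[x]$.  Take a
minimal connected set $C'\subseteq C$ in which they all have neighbors.  If
$|C'|=1$, then $A\cup C'\cup\{x\}$ induces a $K_{2,3}$.  Otherwise $C'$ has
distinct nodes $c,c'$ such that $C'\setminus\{c\}$ and $C'\setminus\{c'\}$
are connected.  By minimality, some $y\in A$ has $c$ as its only neighbor
in $C'$, and some $y'\in A$ has $c'$ as its only neighbor in $C'$.  Then
$y\ne y'$, and a shortest path from $c$ to $c'$ in $C'$ forms a long hole
with $y',x,y$.  \qed

\begin{algorithm}\label{alg:theta}
\begin{description}
\item[\sc Input:] A weighted square-theta-free Berge graph $G$ with $m\ge1$.
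\item[\sc Output:] A maximum weight clique of $G$.
\item[\sc Method:]
Step~1.  Compute a LexBFS ordering of $G$.  For each node $v$, let $S_v$ be
the set of its earlier neighbors.

Step~2.  For each $v$, compute a LexBFS ordering of $G[S_v]$.  For each
$u\in S_v$, let $P_{v,u}$ be the set of neighbors of $u$ in $S_v$ that
precede $u$ in this ordering.

Step~3.  Find a maximum weight clique in each set $\{v\}$ and in each set
$\{v,u\}\cup P_{v,u}$, and return the heaviest one.
\item[\sc Complexity:] $O(n^3m)$, and hence $O(n^5)$.
\end{description}
\end{algorithm}
{\it Proof.} Let $K$ be a clique with $|K|\ge2$, and let $v$ be its last
node in the ordering of Step~1.  Then $K\setminus\{v\}\subseteq S_v$.  If
$u$ is the last node of $K\setminus\{v\}$ in the ordering of $G[S_v]$, then
$K\subseteq\{v,u\}\cup P_{v,u}$.  So every clique lies in one of the sets of
Step~3.

By Theorems~\ref{thm:mtv} and~\ref{thm:lex}, $G[S_v]$ has no long hole.  It
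is also $K_{2,3}$-free.  By Lemma~\ref{lem:triple} and
Theorem~\ref{thm:lex}, $P_{v,u}$ has no stable set of size~3.  The nodes
$u,v$ are adjacent to each other and to all of $P_{v,u}$, so the complement
of $G[\{v,u\}\cup P_{v,u}]$ has no triangle.  It has no odd hole either, and
so it is bipartite.

Steps~1 and~2 take time $O(n(n+m))$.  There is one pair $(v,u)$ for each
edge of $G$, so Step~3 needs $m$ flow computations.  \qed

\begin{remark}
The number of flow computations is optimal up to a factor~3 for an
algorithm that solves one such problem per member of a cover.  Indeed, a
square-free bipartite graph is a square-theta-free Berge graph, and each of
its co-bipartite induced subgraphs has at most three edges.  We do not
claim that the running time is optimal.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is easier to work in the complement.  Let $J_k$ be the complement of
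$F_k$, that is, the disjoint union of a triangle and $k$ edges.  A
\emph{bipartite cover} of a graph $H$ is a family of node sets, each
inducing a bipartite graph, such that every stable set of $H$ lies in some
member.  Theorem~\ref{thm:main} is equivalent to the following statement.

\begin{theorem}\label{thm:main2}
Fix $k\ge0$ and let $n\ge1$.  For every $J_k$-free graph $H$ with no odd
hole and at most $n$ nodes, a bipartite cover with at most $n^{e_k}$ members
can be computed in time $O(n^{e_k+3})$.
\end{theorem}

The key step is an exchange argument.  It shows that, after guessing $k$
nodes of the stable set to be covered, we can destroy all triangles that
meet a given stable set $B$.

Let $k\ge1$, and let $B$ be a stable set of a graph $H$.  For
$D\subseteq V(H)$, let $\nu(D)$ be the number of nodes of $B$ that have a
neighbor in $D$.  For each stable set $D$ with $|D|\le k$ we define a set
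$Y_B(D)$.  If $|D|<k$, then $Y_B(D)=D$.  If $|D|=k$, then $Y_B(D)$ consists
of $D$ and of all nodes $s\notin D$ that have no neighbor in $D$ and satisfy
\begin{equation}\label{eq:swap}
\nu\bigl((D\setminus\{d\})\cup\{s\}\bigr)\le\nu(D)
\qquad\mbox{for every }d\in D.
\end{equation}

\begin{lemma}\label{lem:swap}
If $H$ contains no $J_k$ and no hole of length~5, then: \\
(1) every stable set of $H$ lies in one of the sets $Y_B(D)$; \\
(2) no triangle of $H[Y_B(D)]$ meets $B$.
\end{lemma}
{\it Proof.} (1) Let $I$ be stable.  If $|I|<k$, take $D=I$.  Otherwise,
choose $D$ among the $k$-element subsets of $I$ so that $\nu(D)$ is maximum.
Every $s\in I\setminus D$ then satisfies~(\ref{eq:swap}), and so
$I\subseteq Y_B(D)$.

(2) Suppose that $T=\{t,s,s'\}$ is a triangle of $H[Y_B(D)]$ with $t\in B$.
Then $|D|=k$.  The nodes of $D$ are isolated in $H[Y_B(D)]$, so $T$ is
disjoint from $D$ and has no neighbor in $D$.  For $d\in D$, let $P_d$ be the
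set of nodes of $B$ whose only neighbor in $D$ is $d$.  These sets are
pairwise disjoint, and they avoid $D\cup T$.

If every $P_d$ had a node $p_d$ with no neighbor in $T$, then $T$ and the
$k$ edges $dp_d$ would induce a $J_k$, because $B$ and $D$ are stable.  So
there is a node $d\in D$ such that every node of $P_d$ has a neighbor in $T$.
Since $B$ is stable, this neighbor is $s$ or $s'$.

Suppose that some $p\in P_d$ is not adjacent to $s'$ and some $p'\in P_d$ is
not adjacent to $s$.  Then $ps$ and $p's'$ are edges, and $d,p,s,s',p'$ is a
hole of length~5.  So, up to symmetry, $s$ is adjacent to all of $P_d$.

Consequently every node of $B$ with a neighbor in $D$ has a neighbor in
$(D\setminus\{d\})\cup\{s\}$.  The node $t\in B$ also has a neighbor in this
set, and it has none in $D$.  This contradicts~(\ref{eq:swap}).  \qed

\noindent{\it Proof of Theorem~\ref{thm:main2}.} Since $H$ has no odd hole,
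a set induces a bipartite graph as soon as it contains no triangle.  We use
induction on $k$.  For $k=0$ the cover is $\{V(H)\}$, so let $k\ge1$.

\begin{claim}\label{cl:local}
For each triangle $\{v,a,b\}$ of $H$ there is a family $\mathcal Z(v,a,b)$
of at most $n^{2e_{k-1}+2k}$ triangle-free node sets with the following
property.  If $I$ is a stable set, $v\in I$, and $v$ is the only node of $I$
adjacent to both $a$ and $b$, then $I$ lies in a member of
$\mathcal Z(v,a,b)$.
\end{claim}
{\it Proof.} Let $M_a=V(H)\setminus(N[v]\cup N[a])$ and
$M_b=V(H)\setminus(N[v]\cup N[b])$.  A copy of $J_{k-1}$ in $M_a$ would form
a $J_k$ with the edge $va$.  So $H[M_a]$ is $J_{k-1}$-free, and likewise
$H[M_b]$.  By induction they have bipartite covers $\mathcal X_a$ and
$\mathcal X_b$ with at most $n^{e_{k-1}}$ members each.

For each $X_a\in\mathcal X_a$ and $X_b\in\mathcal X_b$, partition $X_a$ into
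two stable sets $B_1,B_2$, and let $H'=H[X_a\cup X_b]$.  For all stable sets
$D_1,D_2$ of $H'$ of size at most $k$, put in $\mathcal Z(v,a,b)$ the set
\[
\{v\}\cup\bigl(Y_{B_1}(D_1)\cap Y_{B_2}(D_2)\bigr),
\]
where the sets $Y_{B_i}(D_i)$ are taken in $H'$.  As $H'$ has at most $n-1$
nodes, there are at most $n^k$ choices for each $D_i$.  This gives the bound
on the size of the family.

The node $v$ has no neighbor in $H'$.  A triangle of $H'$ cannot lie inside
$X_b$, so it meets $B_1$ or $B_2$.  By Lemma~\ref{lem:swap}(2), all the sets
we have defined are therefore triangle-free.

Now let $I$ be as in the claim.  Each node of $I\setminus\{v\}$ is outside
$N[v]$, and is non-adjacent to $a$ or to $b$.  Hence
$I\setminus\{v\}\subseteq M_a\cup M_b$.  Choose $X_a\supseteq I\cap M_a$ and
$X_b\supseteq I\cap M_b$.  Then $I\setminus\{v\}$ is a stable set of $H'$,
and Lemma~\ref{lem:swap}(1) provides $D_1$ and $D_2$ such that
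$I\setminus\{v\}\subseteq Y_{B_1}(D_1)\cap Y_{B_2}(D_2)$.  \qed

Order the nodes of $H$ as $v_1,v_2,\ldots$, and let
$V_j=\{v_1,\ldots,v_j\}$.  Start with $\mathcal X_0=\{\emptyset\}$, and build
$\mathcal X_j$ from $\mathcal X_{j-1}$ as follows.
\begin{itemize}
\item[(i)] For each $X\in\mathcal X_{j-1}$, put $X\cup\{v_j\}$ in
$\mathcal X_j$ if this set is triangle-free, and put $X$ in $\mathcal X_j$
otherwise.
\item[(ii)] For each triangle $\{v_j,a,b\}$ of $H[V_j]$, put in
$\mathcal X_j$ all members of the family $\mathcal Z(v_j,a,b)$ given by
Claim~\ref{cl:local} for the graph $H[V_j]$.
\end{itemize}

\begin{claim}\label{cl:cover}
For every $j$, the family $\mathcal X_j$ is a bipartite cover of $H[V_j]$.
\end{claim}
{\it Proof.} All members are triangle-free by construction.  For the covering
property we use induction on $j$, the case $j=0$ being trivial.  Let $I$ be a
stable set of $H[V_j]$, and let $X\in\mathcal X_{j-1}$ contain
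$I\setminus\{v_j\}$.  If $v_j\notin I$, or if $X\cup\{v_j\}$ is
triangle-free, then rule~(i) produces a set containing $I$.  Otherwise
$v_j\in I$, and there is a triangle $\{v_j,a,b\}$ with $a,b\in X$.  Since $X$
is triangle-free, no node of $I\setminus\{v_j\}$ is adjacent to both $a$ and
$b$.  By Claim~\ref{cl:local}, rule~(ii) produces a set containing $I$.  \qed

Rule~(i) does not increase the number of sets, and rule~(ii) is applied once
for each triangle of $H$.  So every $\mathcal X_j$ has size at most
\[
1+\binom n3 n^{2e_{k-1}+2k}\le n^{e_k}.
\]
Rule~(i) costs time $O(n^2)$ for each set and each $j$, which is
$O(n^{e_k+3})$ in all.  In rule~(ii), the $O(n^3)$ recursive calls cost
$O(n^{e_{k-1}+6})$ in all, and each new set is then computed in time
$O(n^2)$.  Since $e_{k-1}+6\le e_k+3$, the total time is $O(n^{e_k+3})$.  \qed

\section{On larger classes of Berge graphs}

\subsection{Lower bounds for co-bipartite covers}

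For a graph $F$, let $\gamma_F(n)$ be the least integer $N$ such that every
$F$-free Berge graph with at most $n$ nodes has a co-bipartite cover with at
most $N$ members.

\begin{theorem}\label{thm:tri}
Let $F$ be a graph with at least one node.
\begin{itemize}
\item[(i)] If $F$ is contained in some $F_k$, then $\gamma_F(n)\le n^{O(1)}$.
\item[(ii)] If $F$ is complete multipartite, all its parts have size at
most~3, and at least two have size~3, then $\gamma_F(n)\le n^{O(\log n)}$.
Moreover $\gamma_F(n)\ge n^{(\log n)^{1-o(1)}}$ for infinitely many $n$.
\item[(iii)] In all other cases,
$\gamma_F(n)\ge(3/2)^{\lfloor n/3\rfloor}$.
\end{itemize}
\end{theorem}

The lower bound in~(ii) comes from a problem of Yannakakis~\cite{yan}; see
also~\cite{blt}.  Say that a set $U$ \emph{separates} a pair $(P,Q)$ if
$P\subseteq U$ and $U\cap Q=\emptyset$.  For a graph $\Gamma$, let
$\mathrm{cs}(\Gamma)$ be the least size of a family of node sets such that
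every pair $(K,S)$, where $K$ is a clique and $S$ is a stable set disjoint
from $K$, is separated by some member.  The logarithm of this number is, up to
rounding, the co-nondeterministic communication complexity of the clique
versus independent set problem on $\Gamma$.  G\"o\"os~\cite{goos} proved that
$\mathrm{cs}(\Gamma)$ can be superpolynomial, and we use the following sharper
form.

\begin{theorem}[Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{bbgjk}]
\label{thm:cis}
For infinitely many $n$ there is a graph $\Gamma$ on $n$ nodes with
$\log\mathrm{cs}(\Gamma)\ge(\log n)^{2-o(1)}$.
\end{theorem}

We pass through tournaments.  For disjoint sets $P,Q$ of nodes of a
tournament, write $P\Rightarrow Q$ if all arcs between them go from $P$ to
$Q$.  A family of node sets is \emph{separating} if every such pair $(P,Q)$ is
separated by some member.  Let $s(N)$ be the least integer such that every
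tournament with at most $N$ nodes has a separating family of at most that size.

\begin{lemma}\label{lem:tour1}
For every $N\ge1$, we have $s(N)\le(N+1)\,\gamma_{K_{3,3}}(3N)$.
\end{lemma}
{\it Proof.} Let $T$ be a tournament with at most $N$ nodes.  Build a graph
$H$ as follows.  For each node $i$ of $T$, take a triangle $\{a_i,b_i,c_i\}$.
For each arc $j\to i$ of $T$, add the edge $a_ib_j$.

The neighborhood of $c_i$ is a clique, so $c_i$ lies in no odd hole and no odd
antihole.  Deleting all the $c_i$'s leaves a bipartite graph.  Hence $H$ is
Berge, and its only triangles are the sets $\{a_i,b_i,c_i\}$.  Any two of
these are joined by an edge, so the complement of $H$ is a $K_{3,3}$-free Berge
graph.  Thus $H$ has a bipartite cover $\mathcal X$ of size at most
$\gamma_{K_{3,3}}(3N)$.

For $X\in\mathcal X$, let $D_X=\{i: c_i\notin X\}$.  For every
$R\subseteq D_X$ with $R\Rightarrow D_X\setminus R$, define
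\[
U(X,R)=R\cup\{i\notin D_X: a_i\in X\}.
\]
For a fixed $X$ the sets $R$ are nested, since $i\in R\setminus R'$ and
$j\in R'\setminus R$ would give both $i\to j$ and $j\to i$.  So we have defined
at most $(N+1)|\mathcal X|$ sets.

Suppose that $P\Rightarrow Q$.  The set
\[
\{a_i:i\in P\}\cup\{b_j:j\in Q\}\cup\{c_l:l\notin P\cup Q\}
\]
is stable in $H$, so it lies in some $X\in\mathcal X$.  Then
$D_X\subseteq P\cup Q$, and therefore $R=P\cap D_X$ satisfies
$R\Rightarrow D_X\setminus R$.  If $i\in P\setminus D_X$, then $a_i\in X$.  If
$j\in Q\setminus D_X$, then $b_j,c_j\in X$, and so $a_j\notin X$.  Hence
$U(X,R)$ separates $(P,Q)$.  \qed

\begin{lemma}\label{lem:tour2}
Every graph $\Gamma$ on $n$ nodes satisfies $\mathrm{cs}(\Gamma)\le s(n^2)^2$.
\end{lemma}
{\it Proof.} Let $V(\Gamma)=\{1,\ldots,n\}$, and consider the pairs $(u,v)$
with $u<v$.  Draw an arc from $(u,v)$ to another pair $(u',v')$ when
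\begin{itemize}
\item $u$ and $v'$ are equal or adjacent, and
\item $v$ and $u'$ are equal or non-adjacent.
\end{itemize}
Arcs in both directions would force $u=v'$ and $v=u'$, which is impossible
because $u<v$ and $u'<v'$.  So these arcs extend to a tournament $T$ on the
pairs.  Let $\mathcal U$ be a separating family of $T$ of size at most $s(n^2)$.

Each $U\in\mathcal U$ defines a tournament $T_U$ on $V(\Gamma)$: for $u<v$, put
$u\to v$ if $(u,v)\in U$, and $v\to u$ otherwise.  Take a separating family of
size at most $s(n^2)$ for each $T_U$, and let $\mathcal W$ be the union of these
families.

Let $K$ be a clique and $S$ a stable set of $\Gamma$, with $K\cap S=\emptyset$.
Let $P$ be the set of nodes $(u,v)$ of $T$ with $u\in K$ and $v\in S$, and let
$Q$ be the set of those with $u\in S$ and $v\in K$.  Then $P\Rightarrow Q$ in
$T$, so some $U\in\mathcal U$ separates $(P,Q)$.  This says precisely that
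$K\Rightarrow S$ in $T_U$.  So a member of $\mathcal W$ separates $(K,S)$.  \qed

\noindent{\it Proof of Theorem~\ref{thm:tri}.} Part~(i) follows from
Theorem~\ref{thm:main}.

In case~(ii), there is an integer $t$ such that the complement of an $F$-free
graph contains no disjoint union of $t$ triangles.  By the theorem of Galby et
al.~\cite{glmn} stated in the introduction, the stable sets of this complement
are covered by $n^{O(\log n)}$ triangle-free induced subgraphs.  In a Berge
graph these are bipartite, which gives the upper bound.  Since $F$ contains
$K_{3,3}$, we have $\gamma_F\ge\gamma_{K_{3,3}}$.  So Lemmas~\ref{lem:tour1}
and~\ref{lem:tour2} give
\[
\gamma_F(3n^2)\ge\frac{\sqrt{\mathrm{cs}(\Gamma)}}{n^2+1}
\]
for every graph $\Gamma$ on $n$ nodes.  The lower bound now follows from
Theorem~\ref{thm:cis}.

Cases~(i) and~(ii) together account for all induced subgraphs of the graphs
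$K_{3,\ldots,3}$.  So in case~(iii) the complete multipartite graph with
$t=\lfloor n/3\rfloor$ parts of size~3 is an $F$-free Berge graph.  It has $3^t$
maximal cliques.  A set that induces a co-bipartite graph has at most two nodes
in each part, so it contains at most $2^t$ of these cliques.  \qed

\subsection{Maximum weight cliques in all Berge graphs}

Replicating nodes removes integer weights, but at a cost proportional to the
weights themselves.  We now remove arbitrary weights at a cost that depends only
on $n$.  The idea of solving a rounded problem in order to discover a tight
constraint is due to Tardos~\cite{tardos}; see also~\cite{dvz}.  What makes it
work here is that an optimal coloring supplies the dual solution, and that every
slack is $0$ or~$1$.

\begin{theorem}\label{thm:all}
A maximum weight clique of a Berge graph with $n$ nodes and real weights can be
found with at most $n+1$ calls to an algorithm that returns a maximum clique and
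a minimum coloring of an unweighted Berge graph.  Each call is on a graph with
$O(n^6)$ nodes.  The remaining work is polynomial in $n$, and the weights are
only added, subtracted and compared.
\end{theorem}

Let $G$ be the input graph, and identify node sets with their characteristic
vectors.  A \emph{constraint} is a vector $a$ of one of two kinds.  Either $a$ is
a non-empty stable set, and we put $\beta_a=1$; or $a$ is the negative of a unit
vector, and we put $\beta_a=0$.  The \emph{slack} of a clique $K$ in $a$ is
$\sigma_a(K)=\beta_a-a\cdot K$.  It is always $0$ or $1$.

\begin{lemma}\label{lem:dual}
Let $c\in\mathbb Z^{V(G)}$.  With one call on a graph with at most $\|c\|_1$
nodes, and further time polynomial in $n+\|c\|_1$, one can find a clique $K'$, a
set $\mathcal A$ of at most $n$ constraints, and rationals $y_a\ge0$ for
$a\in\mathcal A$, such that $c=\sum_{a\in\mathcal A}y_aa$ and, for every clique
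$K$,
\begin{equation}\label{eq:gap}
c\cdot K'-c\cdot K=\sum_{a\in\mathcal A}y_a\sigma_a(K).
\end{equation}
\end{lemma}
{\it Proof.} Replace each node $v$ with $c_v>0$ by a clique of $c_v$ copies of
$v$, and delete the other nodes.  The new graph is perfect by Lov\'asz's
replication lemma~\cite{lovasz}.  The call returns a clique and a coloring of
the same size, so every color class meets the clique.

Projecting back to $G$, we obtain a clique $K'$ and a list of stable sets that
all meet $K'$.  Each node $v$ with $c_v>0$ lies in exactly $c_v$ of these sets,
and the other nodes lie in none of them and not in $K'$.  For each $v$ with
$c_v<0$, add to the list $|c_v|$ copies of the negative unit vector at $v$.  Now
$c$ is the sum of a list of constraints, in all of which $K'$ has slack~$0$.

We shorten this sum as in Carath\'eodory's theorem.  Insert the terms one at a
time into a non-negative combination.  Whenever the vectors in use become
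linearly dependent, add a multiple of a dependency so that one coefficient
vanishes and none becomes negative, and discard the vectors with
coefficient~$0$.  After each such step the coefficients are the unique solution
of a system with entries $0,\pm1$ and a small integral right-hand side, so they
have polynomial size.  We end with $c=\sum y_aa$ over at most $n$ constraints.
Equation~(\ref{eq:gap}) holds because $a\cdot K'=\beta_a$ for each of them.  \qed

\begin{algorithm}\label{alg:all}
\begin{description}
\item[\sc Input:] A Berge graph $G$ and a weight vector $w\in\mathbb R^{V(G)}$.
\item[\sc Output:] A maximum weight clique of $G$.
\item[\sc Method:]
Step~1.  Let $L=n^3+2n$, $M=nL+1$ and $\mathcal T=\emptyset$.

Step~2.  Let $r$ be the orthogonal projection of $w$ on the orthogonal
complement of $\mathcal T$.  If $r=0$, let $\rho=0$, and otherwise let
$\rho=Lr/\|r\|_\infty$.  Round the entries of $\rho$ down to obtain an integer
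vector $u$.

Step~3.  Apply Lemma~\ref{lem:dual} to $c=u+M\sum_{a\in\mathcal T}a$.  If $r=0$,
return $K'$.  Otherwise, add to $\mathcal T$ a constraint $a\in\mathcal A$ that is
outside the span of $\mathcal T$ and has $y_a>n$, and go to Step~2.
\item[\sc Complexity:] As stated in Theorem~\ref{thm:all}.
\end{description}
\end{algorithm}
{\it Proof.} Let $\Phi$ be the set of cliques that have slack~$0$ in all
constraints of $\mathcal T$.  We show by induction that $\Phi$ contains every
clique of maximum $w$-weight.  This is clear when $\mathcal T=\emptyset$.
Consider one round, and let $K^*\in\Phi$ be any clique of maximum $w$-weight.

For every clique $K$,
\[
c\cdot K=u\cdot K+M\sum_{a\in\mathcal T}\beta_a-M\sum_{a\in\mathcal T}\sigma_a(K).
\]
The $u$-weights of two cliques differ by at most $nL<M$.  So every clique outside
$\Phi$ has smaller $c$-weight than $K^*$.  By~(\ref{eq:gap}), $K'$ has maximum
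$c$-weight, and hence $K'\in\Phi$.  It follows that $\delta=K'-K^*$ is orthogonal
to $\mathcal T$.  Therefore $r\cdot\delta=w\cdot\delta\le0$ and
$c\cdot\delta=u\cdot\delta$.

If $r=0$, then $w\cdot\delta=0$, and the output is correct.  Suppose that $r\ne0$.
The entries of $\delta$ are $0$ or $\pm1$, so~(\ref{eq:gap}) gives
\[
\sum_{a\in\mathcal A}y_a\sigma_a(K^*)=u\cdot\delta\le\rho\cdot\delta+n\le n.
\]
Hence $K^*$ has slack~$0$ in every $a\in\mathcal A$ with $y_a>n$, and the
induction hypothesis is preserved.

Next we show that Step~3 finds a suitable constraint.  Since $\rho$ is orthogonal
to $\mathcal T$ and $\|\rho\|_\infty=L$,
\[
\sum_{a\in\mathcal A}y_a\,(\rho\cdot a)=\rho\cdot c=\rho\cdot u
\ge\|\rho\|_2^2-\|\rho\|_1\ge L^2-nL.
\]
We have $\rho\cdot a=0$ when $a$ is in the span of $\mathcal T$, and
$\rho\cdot a\le nL$ always.  So the coefficients $y_a$ of the constraints outside
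this span add up to at least $L/n-1=n^2+1$.  There are at most $n$ of them, so one
exceeds $n$.

The set $\mathcal T$ stays linearly independent, so $r=0$ after at most $n$
insertions, and there are at most $n+1$ rounds.  In each round
$\|c\|_1\le n(L+nM)=O(n^6)$.

Finally, consider Step~2.  The vectors of $\mathcal T$ have entries $0,\pm1$, so
Gaussian elimination gives a positive multiple of the projection matrix whose
entries are integers of polynomial size.  We may replace $r$ by the same multiple
of itself.  Multiplying a real number by such an integer takes polynomially many
additions and subtractions.  When $r\ne0$, the entry $u_v$ is the largest integer
$t\in[-L,L]$ with $t\|r\|_\infty\le Lr_v$, and it is found by comparisons.  This
completes the proof of Theorem~\ref{thm:all}.  \qed

The algorithm of~\cite{akt} answers each call in time polynomial in $n$.  All the
numbers that we derive from $w$ are integer combinations of the input weights with
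coefficients of polynomial size.  So the combined algorithm is strongly polynomial.
Applied to the complement, it finds a maximum weight stable set of any Berge graph.

\end{document}
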